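# On the $K_1$-invariants of some supersingular representations of $\mathrm{GL}_2(\mathbb Q_{p^f})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuil and Paškūnas attach a family of diagrams to a generic semisimple two-dimensional mod $p$ representation $\rho$ of $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_{p^f})$, and a family of representations of $\mathrm{GL}_2(\mathbb Q_{p^f})$ to each diagram. For $f=2$, Hu found one such representation whose $K_1$-invariants are larger than the diagram. We show that, for $\rho$ irreducible and $f\ge3$, this happens for *every* representation attached to *every* diagram of the family, with at most one exceptional diagram. The same holds for $f=2$ away from boundary values of $\rho$, and there is an analogue for reducible $\rho$. We also extend Hu's three counterexamples to all $f\geq3$.

## 1. Introduction

Let $p\ge3$ be a prime, $f\ge2$, $q=p^f$ and $\mathbb F=\overline{\mathbb F}_p$. Let $\mathcal O$ be the ring of integers of $F=\mathbb Q_{p^f}$. Put $G=\mathrm{GL}_2(F)$, $K=\mathrm{GL}_2(\mathcal O)$, $K_1=1+p\mathrm M_2(\mathcal O)$ and $\Pi=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$. Let $I$ be the Iwahori subgroup and $I_1$ its pro-$p$ Sylow subgroup.

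Let $\rho:\mathrm{Gal}(\overline F/F)\to\mathrm{GL}_2(\mathbb F)$ be continuous, semisimple and generic, with $\det\rho(p)=1$. Up to twist, its restriction to inertia is either $\omega_f^{\sum p^j(\tilde r_j+1)}\oplus1$, or the sum of $\omega_{2f}^{\sum p^j(\tilde r_j+1)}$ and its $q$-th power. We put $r_j=\tilde r_j$, except that $r_0=\tilde r_0-1$ when $\rho$ is irreducible. Genericity [BP, Definition 11.7] means that $0\le r_j\le p-3$ and, if $\rho$ is reducible, that the $r_j$ are neither all $0$ nor all $p-3$.

Let $\mathcal D(\rho)$ be the set of Diamond weights of $\rho$. Let $D_0=\bigoplus_\sigma D_{0,\sigma}$ be the largest representation of $K/K_1$ with socle $\bigoplus_{\sigma\in\mathcal D(\rho)}\sigma$ in which each Diamond weight occurs only once. The characters of $I$ on $D_1=D_0^{I_1}$ are distinct. They are permuted without fixed point by conjugation by $\Pi$, written $\chi\mapsto\chi^s$. Fix eigenvectors $e_\chi$. A Diamond diagram $D(\rho,r)$ is then given by scalars
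$$\Pi e_\chi=r(\chi)e_{\chi^s},\qquad r(\chi)r(\chi^s)=1 .$$
For reducible $\rho$ it is a direct sum of $f+1$ diagrams, indexed by $0\le\ell\le f$.

Let $S(\rho,r)$ be the set of smooth representations of $G$ that have the same $K$-socle as $D_0$, contain $D(\rho,r)$, and are generated by it. This set is non-empty. For irreducible $\rho$ its members are irreducible and supersingular [BP, §19]. Hu [Hu] considered three questions.

- **(Q1)** Does $S(\rho,r)$ have only one element?
- **(Q2)** Is $\pi^{K_1}=D_0$ for $\pi\in S(\rho,r)$?
- **(Q3)** For reducible $\rho$, does $\pi$ decompose as the diagram does?

He gave counterexamples to (Q1) for $\rho$ irreducible and $f\ge3$ odd, to (Q2) for $\rho$ irreducible and $f=2$, and to (Q3) for $f\ge4$ even. Schraen [Sc] and Wu [Wu] later proved that supersingular representations of $G$ are not finitely presented.

In the other direction, Le–Morra–Schraen [LMS] and Hu–Wang [HW], building on [EGS], proved that $\pi^{K_1}\cong D_0$ for the representations in the cohomology of Shimura curves at minimal level. Dotto and Le [DL] proved by patching that the resulting $r$ depends only on $\rho$; see also [Wa]. One could therefore hope that Hu's answer to (Q2) reflects a bad choice of $\pi$, and that a good choice exists for every $r$. We show that this is false.

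Call $D(\rho,r)$ *full* if it is isomorphic to $(\pi^{K_1},\pi^{I_1},\mathrm{can})$ for some smooth representation $\pi$ of $G$. Put $d_f=(3^f+1)/2-2^f$, so that $d_2=1$, $d_3=6$ and $d_4=25$.

**Theorem 1.1.** *Assume that $f\ge3$, or that $f=2$ and $1\le r_0,r_1\le p-4$.*

*(i) If $\rho$ is irreducible, the isomorphism classes of Diamond diagrams form a torus of dimension $d_f$, and at most one of them is full. For every other diagram, every $\pi\in S(\rho,r)$ satisfies $D_0\subsetneq\pi^{K_1}$.*

*(ii) If $\rho$ is reducible, these classes form a torus of dimension $d_f+f+1$. A full diagram is determined up to isomorphism by $f+1$ scalars $r(\chi_\ell)$, one for each summand, where $\chi_\ell$ is specified in §4.4.*

Whenever [LMS] or [HW] applies to an irreducible $\rho$, exactly one diagram is therefore full, namely that of Dotto–Le. Our proof is local and assumes nothing about $\pi$ beyond its $K_1$-invariants.

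**Theorem 1.2.** *Assume that $f\ge3$, and let $r$ be arbitrary.*

*(i) If $\rho$ is irreducible, $S(\rho,r)$ contains a family of pairwise non-isomorphic supersingular representations indexed by $\mathbb F$.*

*(ii) Some $\pi\in S(\rho,r)$ satisfies $D_0\subsetneq\pi^{K_1}$.*

*(iii) If $\rho$ is reducible, some $\pi\in S(\rho,r)$ is not semisimple and does not decompose as the diagram does.*

We do not treat the boundary values of $r_j$ for $f=2$. In Theorem 1.1(ii) we do not determine which tuples of scalars occur.

For certain quadruples of characters, called squares, we construct a $K_1$-fixed vector in every representation containing the diagram. This vector can lie in $D_0$ for only one value of a cross-ratio of the $r(\chi)$. A combinatorial argument shows that these cross-ratios determine the diagram as stated.

Several ingredients come from [Hu]: the $I$-modules of Lemma 3.2 and §4.3, the idea of comparing two subrepresentations to which they give rise, and the modification of $\Pi$ in §4.5. Lemma 4.3 is a form of [BP, Lemma 18.4]. The operators $Y_j$ below are those of [BHHMS].

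**Notation.** Let $\mathcal H\subset K$ be the diagonal torus with Teichmüller entries. The *character* of a vector means its $\mathcal H$-eigencharacter. The character $\chi=(s_0,\dots,s_{f-1})\otimes\eta$ sends $\mathrm{diag}(x,y)$ to $\bar x^{\sum s_jp^j}\eta(xy)$. The integers $s_j=s_j(\chi)\in[0,p-1]$ are its *digits*, indexed modulo $f$. We put
$$|s|_k=\sum_{l=0}^{f-1}s_{k+l}p^l,\qquad|\chi|_k=|s|_k,\qquad\alpha(\mathrm{diag}(x,y))=\bar x/\bar y .$$
Let $n^+(c)$ and $n^-(c)$ be the upper and lower unipotent matrices with entry $c$. Define
$$X_j=\sum_{c\in\mathbb F_q^\times}c^{-p^j}n^-([c]),\qquad Y_j=\sum_{c\in\mathbb F_q^\times}c^{-p^j}n^+([c]),\qquad Z_j=X_{j-1}^p .$$
The $X_j$ commute, and $\Pi Y_j=Z_j\Pi$. The operators $X_j$ and $Z_j$ multiply characters by $\alpha^{-p^j}$, and $Y_j$ multiplies them by $\alpha^{p^j}$.

The group $K_1^\Pi=\Pi K_1\Pi^{-1}$ is normal in $I$ and contains $n^+(\mathcal O)$. A $K_1^\Pi$-fixed vector killed by all the $Z_j$ is $I_1$-fixed.

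We write $x\doteq y$ if $x=cy$ for a non-zero constant $c$ independent of $r$ and $\pi$. A bracket around a condition is $1$ if the condition holds and $0$ otherwise.

## 2. Combinatorics of $K$-representations

### 2.1. Recollections and complements

Let $\chi=(s_j)\otimes\eta$ with $\chi\ne\chi^s$. Let $\mathrm{Ind}\,\chi=\mathrm{Ind}_I^K\chi$, generated by an $I$-eigenvector $1_\chi$. We recall the following from [BP, §2]; see also [BS].

The representation $\mathrm{Ind}\,\chi$ is multiplicity free. Its constituents $\tau_A$ are indexed by the subsets $A\subset\mathbb Z/f$ for which the numbers
$$s_j-[j-1\in A]\quad(j\notin A),\qquad p-2-s_j+[j-1\in A]\quad(j\in A)$$
are non-negative. These numbers are the digits of $\tau_A$. The character of $\tau_A^{I_1}$ is $\chi\alpha^{-\sum_{j\in A}(s_j+1-[j-1\in A])p^j}$.

The subrepresentation $U(\tau_A)$ with cosocle $\tau_A$ has as constituents the $\tau_{A'}$ with $A'\supset A$. The vectors $\prod X_j^{m_j}1_\chi$ with $0\le m_j\le p-1$ are non-zero. Characters of $\mathcal H$ other than $\chi$ and $\chi^s$ occur at most once.

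Pair $g1_\chi$ with a homogeneous polynomial $R$ of degree $|\chi|_k$ by $\eta(\det g)R(\bar g_{11}^{p^k},\bar g_{21}^{p^k})$. This gives a surjection from $\mathrm{Ind}\,\chi$ onto the dual of the space of these polynomials. Let $U_k(\chi)$ be its kernel. Put $\theta_A=\prod_{j\in A}X_j^{p-1}$.

**Lemma 2.1.** *(i) A vector of character $\chi\alpha^{-mp^k}$ with $|\chi|_k<m<q-1$ lies in $U_k(\chi)$.*

*(ii) The constituents of $U_k(\chi)$ are the $\tau_A$ with $k-1\in A$. For such $A$, the exponent vector $\mu$ of $\theta_A$ satisfies $|\mu|_k>|\chi|_k$.*

*(iii) The vector $\theta_A1_\chi$ generates $U(\tau_A)$. So does $X_k^t\theta_A1_\chi$ if $k\notin A$ and $t$ is at most the $k$-th digit of $\tau_A$.*

*Proof.* The characters of the quotient are the $\chi\alpha^{-mp^k}$ with $0\le m\le|\chi|_k$. This gives (i).

The weight $\tau_\emptyset$ is the cosocle. The weight $\tau_{\mathbb Z/f}$ is the socle, and is generated by $\sum_{c\in\mathbb F_q}n^-([c])1_\chi\doteq\theta_{\mathbb Z/f}1_\chi$. This settles these two sets.

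For any other $A$, we have $s_j\le p-2$ at the first element of each interval of $A$, and $s_j\ge1$ just after each interval. Compare digits from position $k-1$ downwards. One finds that the character of $\tau_A^{I_1}$ is $\chi\alpha^{-mp^k}$ with $0<m<q-1$ and $m\neq|\chi|_k$, and that $m>|\chi|_k$ exactly when $k-1\in A$. The same comparison gives $|\mu|_k>|\chi|_k$ in that case. This proves (ii).

The characters of the vectors in (iii) occur in $\tau_A$, and occur only once in $\mathrm{Ind}\,\chi$. ∎

### 2.2. A polynomial model

Write $x\equiv[\bar x]+p[x']\pmod{p^2}$ for $x\in\mathcal O$. For a primitive column vector $(x,y)$, put $w=\bar xy'-\bar yx'$. The addition law of Witt vectors gives
$$(ax+by)'=\bar ax'+\bar by'+a'\bar x+b'\bar y+C(\bar a\bar x,\bar b\bar y)^{1/p},\qquad C(u,v)=\frac{u^p+v^p-(u+v)^p}{p}.$$

Fix integers $k<j<k+f$. Put $m=p^{j-k}$, $\mathsf x=\bar x^{p^k}$, $\mathsf y=\bar y^{p^k}$ and $\mathsf w=w^{p^j}$. For $g\in K$, the formula above gives
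$$\mathsf w\circ g=\det(\bar g)^{p^j}\mathsf w+Q_g(\mathsf x,\mathsf y),$$
where $Q_g$ is homogeneous of degree $2m$. Since $2m\le q$, the polynomial $Q_g$ is determined by its values. Thus $K$ acts on the polynomial ring $\mathbb F[\mathsf x,\mathsf y,\mathsf w]$. The same formula shows:

- **(a)** if $g\in I_1$ is upper triangular, then $\mathsf y^m$ divides $Q_g$;
- **(b)** if $g=n^-(c)$, then $Q_g$ has degree less than $m$ in $\mathsf y$;
- **(c)** if $g=1+pM$, then $Q_g=\bar M_{21}^{p^j}\mathsf x^{2m}+(\bar M_{22}-\bar M_{11})^{p^j}\mathsf x^m\mathsf y^m-\bar M_{12}^{p^j}\mathsf y^{2m}$.

Let $\psi=(s_l)\otimes\eta$ and $0\le b\le p-1$. Let $N\ge2bm$ be congruent to $|\psi|_k$ modulo $q-1$. Let $P$ be the span of the monomials $\mathsf x^{N-B-2tm}\mathsf y^B\mathsf w^t$ with $t\le b$. We let $K$ act on its dual $P^*$ by $(g\varphi)(R)=\eta(\det g)\varphi(R\circ g)$.

Let $\varphi_{B,t}$ be the dual basis, and call $B+tm$ the *index* of $\varphi_{B,t}$. The index is at most $N-tm$. The character of $\varphi_{B,t}$ is $\psi\alpha^{-(B+tm)p^k}$.

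**Lemma 2.2.** *(i) For $k\le l<k+f$, the operator $X_l$ raises indices by at least $p^{l-k}$. The augmentation ideal of $K_1$ raises $t$. We have $Z_l=0$ on $P^*$ for $l\not\equiv j$, and $Z_j^t\varphi_{0,0}\doteq\varphi_{0,t}$ for $t\le b$.*

*(ii) Let $n=1+(N\bmod p)$, and assume $n\le\min(p-1,N)$. Then $\varphi_{n,0}$ is $K_1^\Pi$-fixed, and*
$$X_k^n\varphi_{0,0}=(-1)^nn!\,\varphi_{n,0}+(\text{terms of index at least }n+q-1).$$

*Proof.* By (b), the matrices $n^-(c)$ do not lower indices. Characters determine the change of index modulo $q-1$. This gives the first assertion of (i), and the others follow from (c).

For (ii), let $g\in I_1$ be upper triangular. By (a) and $n<m$, a monomial involving $\mathsf w$ contributes nothing to the coefficient of $\mathsf x^{N-n}\mathsf y^n$ after applying $g$. The monomial $\mathsf x^{N-B}\mathsf y^B$ with $B<n$ contributes a multiple of $\binom{N-B}{n-B}$. This vanishes because $N-B\equiv n-B-1\pmod p$. Since $n^-(p^2\mathcal O)$ acts trivially, $\varphi_{n,0}$ is $K_1^\Pi$-fixed. The last formula follows by comparing characters and evaluating on $\mathsf x^{N-n}\mathsf y^n$. ∎

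**Proposition 2.3.** *Let $\omega$ be a weight and $\Omega_\omega$ its injective envelope as a smooth $K$-representation. Let $z\in\Omega_\omega$ be $K_1^\Pi$-fixed, of character $\psi$, and killed by $Z_j^{b+1}$ and by the $Z_l$ with $l\not\equiv j$. Put $\psi_t=\psi\alpha^{-tp^j}$. Assume that, for each $t\le b$ such that $\omega$ occurs in $\mathrm{Ind}\,\psi_t$, one of the following holds:*

- *$N-2tm\ge q$;*
- *$N-2tm=|\psi_t|_k$, and $\omega$ does not occur in $U_k(\psi_t)$.*

*Then some $K$-equivariant map $P^*\to\Omega_\omega$ sends $\varphi_{0,0}$ to $z$.*

*Proof.* Let $\mathcal M$ be the $K$-representation induced from the universal $I$-module generated by a vector with the stated properties. It maps to $\Omega_\omega$ and to $P^*$.

The map to $P^*$ respects the filtrations by $t$. On the $t$-th graded piece, it is the pairing of $\mathrm{Ind}\,\psi_t$ with the polynomials of degree $N-2tm$. That pairing has kernel zero in the first case and $U_k(\psi_t)$ in the second.

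Hence $\omega$ does not occur in $\ker(\mathcal M\to P^*)$, and this kernel maps to zero in $\Omega_\omega$. We conclude by injectivity of $\Omega_\omega$. ∎

## 3. Combinatorics of generic Diamond diagrams

### 3.1. Generic Diamond diagrams

Put $\kappa=1$ if $\rho$ is reducible and $\kappa=-1$ otherwise. Consider pairs of sequences of signs $(a_j),(\varepsilon_j)$ indexed by $\mathbb Z$, with $a_{j+f}=\kappa a_j$ and $\varepsilon_{j+f}=\kappa\varepsilon_j$. We require that $a_j=\varepsilon_j$ whenever $\varepsilon_{j-1}\ne\varepsilon_j$.

Each position has a type, which depends only on $j$ modulo $f$. For $0\le j<f$ it also has a digit $s_j$:

| type | condition | $s_j$ if $\varepsilon_j=+$ | $s_j$ if $\varepsilon_j=-$ |
|---|---|---|---|
| low | $\varepsilon_{j-1}=\varepsilon_j=-a_j$ | $r_j$ | $p-3-r_j$ |
| star | $\varepsilon_{j-1}\ne\varepsilon_j$ | $r_j+1$ | $p-2-r_j$ |
| high | $\varepsilon_{j-1}=\varepsilon_j=a_j$ | $r_j+2$ | $p-1-r_j$ |

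Up to the twist fixed by $\rho$, put
$$\chi(a,\varepsilon)=(s_j)\otimes{\det}^E,\qquad E=\tfrac12\sum_{j=0}^{f-1}p^j(\tilde r_j-s_j)+[\varepsilon_{f-1}=-]\,\frac{q-1}2.\tag{1}$$
In this notation, the description of $D_1$ in [BP, §§11–14] and [Br, §4] reads as follows. We write $\chi\in D_1$ when $\chi$ occurs in $D_1$.

**(D1)** The Diamond weights $\sigma_a$ are indexed by the sequences $a$, and $\sigma_a^{I_1}$ has character $\chi(a,(-a_{j+1})_j)$. For reducible $\rho$, the weight $\sigma_a$ belongs to the summand $\ell=\#\{0\le j<f:a_j=+\}$.

**(D2)** The $\chi(a,\varepsilon)$ are distinct and are the characters of $D_1$. For $\chi=\chi(a,\varepsilon)$, the vector $e_\chi$ lies in $D_{0,\sigma_a}$, and we put $\sigma(\chi)=\sigma_a$. The character $\chi^s$ is obtained by reversing all the $\varepsilon_j$, and reversing $a_j$ at the stars. This exchanges low and high.

**(D3)** $\mathrm{Ind}\,\chi$ contains a Diamond weight if and only if $\chi\in D_1$. For $\chi=\chi(a,\varepsilon)$, put
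$$A(\chi)=\{j-1:j\text{ high}\},\qquad A^+(\chi)=\{j-1:j\text{ high or star}\}.$$
The Diamond constituents are the $\tau_A$ with $A(\chi)\subset A\subset A^+(\chi)$. The sequence of $\tau_A$ is obtained from $a$ by reversing the sign at those stars $j$ with $j-1\in A$.

By Lemma 2.1, $U_j(\chi)$ contains no Diamond weight if $\chi$ is low at $j$. If $\chi$ is not high at $j$, it does not contain $\sigma(\chi)$, so it is killed by the map $1_\chi\mapsto e_\chi$.

If $\chi$ is high at $j$, then (1) shows that $\chi\alpha^{-p^j}$ is obtained by reversing $a_j$. It is therefore low at $j$.

**Lemma 3.1.** *Let $\chi\in D_1$ and $1\le t\le s_j(\chi)-1$. Assume $t=1$ or $s_{j+1}(\chi)\ge1$. If $\chi\alpha^{-tp^j}\in D_1$, then $t=1$ and $\chi$ is high at $j$.*

*Proof.* Position $l$ is a star exactly when $s_l-r_l$ is odd. So the digits determine $\varepsilon$ up to a global sign, and (1) then determines this sign. Write $\varepsilon'$ and $s'$ for the data of $\chi\alpha^{-tp^j}$, whose determinant exponent is $E+tp^j$.

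If $2t\le s_j$, the only change of digits is $s'_j=s_j-2t$. Then (1) gives $\varepsilon'=\varepsilon$, and the table gives the conclusion.

Otherwise $s'_j=s_j-2t+p$ and $s'_{j+1}=s_{j+1}-1$. Then (1) shows that $\varepsilon'$ is $\varepsilon$ reversed at $j$. The table gives $s_j+s'_j\in\{p-2,p\}$, so $t\ge s_j$, a contradiction. ∎

A *link at $i$* is a pair of characters of $D_1$ with the same $a$, whose sequences $\varepsilon$ differ exactly at $i$ modulo $f$. One of them, the *upper* one, is high at $i+1$. The other, the *lower* one, has a star at $i+1$. At position $i$, one is low and the other has a star. Any character that is high at $i+1$ and not high at $i$ is the upper member of a link at $i$.

**Lemma 3.2.** *Let $\chi_1$ and $\chi_2$ be the lower and upper members of a link at $i$. Put $s_i=s_i(\chi_2)$, $b=p-1-s_i$ and $v=X_{i+1}e_{\chi_2}$. Then*
$$X_i^{s_i+1}e_{\chi_2}\doteq e_{\chi_1},\qquad Y_i^bv\doteq e_{\chi_1},\qquad Y_{i+1}v\doteq e_{\chi_2},\qquad Y_lv=0\quad(l\ne i,i+1).$$

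*Proof.* By (1), $\chi_1=\chi_2\alpha^{-(s_i+1)p^i}$. The vector $e_{\chi_2}$ generates a quotient of $\mathrm{Ind}\,\chi_2/U_i(\chi_2)$. The latter is the module $P^*$ with $k=i$, $N=|\chi_2|_i$ and no variable $\mathsf w$.

By Lemma 2.2, $X_i^{s_i+1}e_{\chi_2}$ is $I_1$-fixed. It is non-zero because $X_i^{p-1}1_{\chi_2}$ generates $U(\tau_{\{i\}})$, which contains $\sigma(\chi_2)$. This proves the first relation.

The vector $v$ is the image of $-\varphi_{p,0}$. The other relations follow from
$$n^+(c)\varphi_{B,0}=\sum_u\binom{N-B+u}{u}\bar c^{\,up^i}\varphi_{B-u,0},\tag{2}$$
since $(s_i+1)\cdots(s_i+b)$ and $\binom Np\equiv s_{i+1}(\chi_2)$ are prime to $p$. ∎

We call $v$ the *vector of the link*.

### 3.2. A combinatorial result

We use height functions, as is customary for the six-vertex model. A *path* is a real function $h$ on $\mathbb Z$ with $|h(j)-h(j-1)|=1$ that satisfies the following condition.

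- If $\rho$ is irreducible, $h(j+f)=-h(j)$.
- If $\rho$ is reducible, $h$ is integer valued and $h(j+f)=h(j)+2\ell-f$. Here $\ell$ is fixed, with $0<\ell<f$.

Two paths are *adjacent* if $|h-g|=1$ everywhere. To an adjacent pair $(h,g)$ we attach $a_j=h(j)-h(j-1)$ and $\varepsilon=h-g$. This identifies adjacent pairs with the characters of $D_1$. In the reducible case we obtain those of the $\ell$-th summand, and pairs are taken up to simultaneous translation. The character $\chi^s$ corresponds to $(g,h)$.

If $g(i-1)=g(i+1)$, the *flip* $g^i$ is obtained by replacing $g(j)$ with $2g(j+1)-g(j)$ for all $j\equiv i$. The links at $i$ are the pairs $\{(h,g),(h,g^i)\}$. A *square* consists of four adjacent pairs
$$\begin{matrix}(h,g)&(h,g^i)\\(h^k,g)&(h^k,g^i)\end{matrix}\qquad(i\not\equiv k).$$
Its rows are links at $i$, and the conjugates of its columns are links at $k$. If three of the pairs are adjacent, so is the fourth.

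**Proposition 3.3.** *The adjacency graph is connected. Let $\nu$ be an $\mathbb F^\times$-valued function on adjacent pairs. Assume that $\nu(h,g)\nu(g,h)=1$, and that*
$$\nu(h,g)\,\nu(h^k,g^i)=\nu(h,g^i)\,\nu(h^k,g)$$
*for every square. Then $\nu(h,g)=\beta(g)/\beta(h)$ for some function $\beta$ on paths.*

*Proof.* Paths fall into two classes according to the parity of their differences. Fix $g_0$. Call a flip of a path $g$ in its class *decreasing* if it decreases $\sum_{j\bmod f}|g(j)-g_0(j)|$.

Such a flip exists if $g\ne g_0$. By symmetry we may suppose that $g-g_0$ has a positive maximum. Start at a point where it is attained and climb $g$. We reach a local maximum of $g$, since $g$ is monotone on no half-line. The difference $g-g_0$ is still maximal there, so the flip at this point is decreasing.

Consequently, two paths of the same class are joined by flips along which every value varies monotonically. Two decreasing flips of $g$ cannot be at neighbouring positions, since $g_0$ would then jump by at least $3$. They therefore commute.

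Given a flip $g^i$, there is a path $h$ adjacent to both $g$ and $g^i$. Indeed, put $h(i)=g(i+1)$ and $h(j)=g(j)+1$ for $i<j<i+f$. The same recipe gives a path adjacent to all four paths obtained from two commuting flips. Since $g$ is also adjacent to $j\mapsto g(j+1)$, the graph is connected.

Put $c(g,i)=\nu(h,g^i)/\nu(h,g)$. Two choices of $h$ are joined by monotone flips. These preserve both adjacencies and never occur at $i$. By the square relation, $c(g,i)$ is therefore independent of $h$.

Using a single $h$, we see that the product of the $c$'s around two commuting flips is $1$. By induction on the distance to a base point in each class, we obtain a function $\beta$ with $\beta(g^i)=c(g,i)\beta(g)$.

The paths adjacent to a fixed $h$ are connected by monotone flips. Hence $\nu(h,g)=\gamma(h)\beta(g)$ for some function $\gamma$. The relation $\nu(h,g)\nu(g,h)=1$ shows that $\beta\gamma$ is a constant on one class and the inverse constant on the other. Rescaling $\beta$ on one class finishes the proof. ∎

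## 4. Representations attached to a Diamond diagram

### 4.1. Preliminaries

Put $\Omega=\bigoplus_{\omega\in\mathcal D(\rho)}\Omega_\omega$, with $D_{0,\omega}\subset\Omega_\omega$. We write $z_\omega$ for the components of $z\in\Omega$. A character $\chi$ occurs in $\Omega_\omega^{I_1}$ exactly when $\omega$ occurs in $\mathrm{Ind}\,\chi$, and it then occurs once.

A *realization* of $D(\rho,r)$ is a smooth representation $\pi$ of $G$ that contains this diagram and has the same $K$-socle as $D_0$. We embed $\pi|_K$ in $\Omega$, extending the embedding of $D_0$.

A vector $z\in\Omega$ of character $\psi\in D_1$ is *short* if it is $K_1^\Pi$-fixed, each $Z_jz$ is $I_1$-fixed, and $Z_jz=0$ unless $\psi$ is high at $j$.

**Lemma 4.1.** *Let $z\in\Omega_\omega$ have character $\psi\in D_1$, with $s_{i+1}(\psi)\ge1$ and $Z_i^{s_i(\psi)}z=0$. Suppose that $Z_iz$ is $K_1^\Pi$-fixed and killed by the $Z_l$ with $l\ne i$. Then $Z_iz$ is $I_1$-fixed. It is zero unless $\psi$ is high at $i$ and the signs at $i$ of $\omega$ and $\sigma(\psi)$ are opposite.*

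*Proof.* Suppose $Z_iz\ne0$. The last non-zero vector $Z_i^tz$ is $I_1$-fixed, so $\omega$ occurs in $\mathrm{Ind}\,\psi\alpha^{-tp^i}$. Apply (D3) and Lemma 3.1. ∎

**Lemma 4.2.** *Let $z$ be short, of character $\psi$. Let $\theta\in\mathbb F[K]$ satisfy $\theta1_\psi\in U_j(\psi)$ for every high position $j$ of $\psi$. Then $\theta z$ is $K_1$-fixed. This applies to every left multiple of $\theta_{A(\psi)}$.*

*Proof.* Write $\theta=\sum\theta_gg$, and let $u=1+pM\in K_1$. Let $c(g)$ be the lower left entry of $\bar g^{-1}\bar M\bar g$. It is a quadratic form in the first column of $\bar g$, divided by $\det\bar g$. Since $z$ is short,
$$(u-1)\theta z=-\sum_j\sum_g\theta_g\,c(g)^{p^j}g\,Z_jz .$$

Let $j$ be high and put $\chi=\psi\alpha^{-p^j}$. The vector $\sum_g\theta_gc(g)^{p^j}g1_\chi$ annihilates the polynomials of degree $|\psi|_j-2$, because $\theta1_\psi$ annihilates those of degree $|\psi|_j$. So it lies in $U_j(\chi)$. As $\chi$ is low at $j$, this submodule has no Diamond constituent and maps to zero in $\Omega$. ∎

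**Lemma 4.3.** *Let $\psi\in D_1$ be high at $j$. Put $\chi=\psi\alpha^{-p^j}$ and $\omega=\sigma(\chi)$. Let $z\in\Omega_\omega$ be short of character $\psi$, with $Z_jz\ne0$ and $Z_lz=0$ for $l\ne j$. If $\sigma(\psi)$ occurs in the representation generated by $\theta1_\psi$, then $\theta z\notin D_0$.*

*Proof.* Let $\mathcal M$ be induced from the two-dimensional $I$-module generated by $z$, and let $\tilde z$ be its generator. It is an extension of $\mathrm{Ind}\,\psi$ by $\mathrm{Ind}\,\chi$.

Choose a minimal submodule $W$ of $\langle K\theta\tilde z\rangle$ mapping onto $U(\sigma(\psi))$. Its cosocle is $\sigma(\psi)\ne\omega$. If $\theta z\in D_{0,\omega}$, then $W$ maps to zero in $\Omega_\omega$.

Put $A=A(\psi)$. By Lemma 2.1(iii), $W$ contains a vector $\theta_A\tilde z+y$, where $y\in\mathrm{Ind}\,\chi$ has the same character as $\theta_A\tilde z$. By Lemma 2.1(ii), this character is $\chi\alpha^{-(m-1)p^j}$ with $|\psi|_j<m\le q-1$. Hence $y\in U_j(\chi)$, and $y$ maps to zero.

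We obtain $\theta_Az=0$. But
$$X_{j-1}\theta_Az=\theta_{A(\chi)}Z_jz,$$
and this is non-zero by Lemma 2.1(iii). ∎

Let $\chi_1,\chi_2$ be the lower and upper members of a link at $i$, with vector $v$. In a realization, put
$$\xi=\Pi v,\qquad\psi=\chi_2^s\alpha^{p^{i+1}},\qquad\delta_1=\sigma(\chi_1^s),\qquad\delta_2=\sigma(\chi_2^s).$$
The character $\psi$ lies in $D_1$. It is high at $i+1$, it is high or star at $i$, and $s_i(\psi)=b$. The sequences of $\delta_1$ and $\delta_2$ differ exactly at $i$ and $i+1$.

The vector $\xi$ is $K_1^\Pi$-fixed of character $\psi$. By Lemma 3.2,
$$Z_i^b\xi\doteq r(\chi_1)e_{\chi_1^s},\qquad Z_{i+1}\xi\doteq r(\chi_2)e_{\chi_2^s},\qquad Z_l\xi=0\quad(l\ne i,i+1).\tag{3}$$

**Lemma 4.4.** *For $\omega\ne\delta_1$, the component $\xi_\omega$ is short. Moreover $Z_i\xi_{\delta_2}=0$, and $\xi_{\delta_2}/r(\chi_2)$ depends neither on $r$ nor on the realization.*

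*Proof.* The first two assertions follow from (3) and Lemma 4.1. The difference of two such normalized vectors is $I_1$-fixed of character $\psi$. It vanishes because $\delta_2$ does not occur in $\mathrm{Ind}\,\psi$. ∎

Conjugating a square exchanges $i$ and $k$. So if $f\ge3$, we may and do assume that $k\ne i+1$.

Write $\chi_1,\chi_2$ for the lower and upper members of one row, and $\chi_1',\chi_2'$ for the entries in the same columns of the other row. If $f\ge3$, then $\chi_2'$ is also upper. In that case we choose the first row so that $\chi_2^s$ is upper in its link at $k$.

**Proposition 4.5.** *Under the assumptions of Theorem 1.1, there are $\theta,\theta'\in\mathbb F[K]$, $v,v'\in\Omega$ and $y,y'\in\Omega_{\delta_2}$, with $y\notin D_0$, that depend only on the square and have the following property. Every realization contains $v$ and $v'$, the vector*
$$d=r(\chi_1)^{-1}\theta\,\Pi v-r(\chi_1')^{-1}\theta'\,\Pi v'$$
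*is $K_1$-fixed, and*
$$d_{\delta_2}=\frac{r(\chi_2)}{r(\chi_1)}\,y-\frac{r(\chi_2')}{r(\chi_1')}\,y' .$$

We prove this in the next two subsections.

### 4.2. The cases $f\ge3$

Let $v,v'$ be the vectors of the two rows, and let $\xi,\psi,b$ and $\xi',\psi',b'$ be the associated data. The weights $\delta_1,\delta_2$ are the same for both rows. The characters $\psi$ and $\psi'$ form a link at $k$, with $\psi$ upper. Put $n=s_k(\psi)+1$, so that $\psi'=\psi\alpha^{-np^k}$.

We apply Proposition 2.3 to $\xi_{\delta_1}$, with $j=i$ and $N=|\psi|_k$. Since $s_{i+1}(\psi)\ge2$, we have $2bm\le N<q-1$.

By Lemma 3.1, the only $\psi_t$ that can lie in $D_1$ are $\psi$, $\psi_1$ and $\psi_b=\chi_1^s$. Those that do are low or star at $k$, and have the same sign $a_k$ as $\delta_1$. By (D3), $\delta_1$ occurs in none of their submodules $U_k(\psi_t)$. So the proposition applies, and Lemma 2.2 shows that
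$$u=X_k^n\xi_{\delta_1}$$
is $K_1^\Pi$-fixed. We claim that
$$Z_i^{b'}u\doteq r(\chi_1)e_{\chi_1'^s}.\tag{4}$$

If $k\ne i-1$, then $b'=b$ and $\chi_1^s$ is upper in its link at $k$. So (4) follows from (3) and Lemma 3.2.

If $k=i-1$, then $b'=b-1$ and $\chi_1^s$ is lower. It has a star at $i$, so $X_k^ne_{\chi_1^s}=0$ by Lemma 2.1(i). Thus $Z_i^{b'}u$ is $I_1$-fixed, and is a multiple of $e_{\chi_1'^s}$. Since $X_k^p=Z_i$, we have
$$X_k^{p-n}Z_i^{b'}u=Z_i^b\xi_{\delta_1}\doteq r(\chi_1)e_{\chi_1^s}.$$
Lemma 3.2 gives $X_k^{p-n}e_{\chi_1'^s}\doteq e_{\chi_1^s}$, and (4) follows.

Hence there is a non-zero constant $c$ such that
$$z=u/r(\chi_1)-c\,\xi'_{\delta_1}/r(\chi_1')$$
is killed by $Z_i^{b'}$. By Lemma 4.1, $z$ is short.

Put $\theta_0=\theta_{A(\psi')}X_k^{p-1-n}$, $\theta=\theta_0X_k^n$ and $\theta'=c\theta_0$. Since $A(\psi)=A(\psi')\sqcup\{k\}$, we have $\theta=\theta_{A(\psi)}$.

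By Lemma 4.2, $d_{\delta_1}=\theta_0z$ is $K_1$-fixed. For $\omega\ne\delta_1$, both $\theta\xi_\omega$ and $\theta'\xi'_\omega$ are $K_1$-fixed by Lemmas 4.4 and 4.2. So $d$ is $K_1$-fixed.

Finally put $y=\theta\xi_{\delta_2}/r(\chi_2)$ and $y'=\theta'\xi'_{\delta_2}/r(\chi_2')$. These are independent of the realization by Lemma 4.4, and $y\notin D_0$ by Lemma 4.3. ∎

### 4.3. The case $f=2$

We write $0$ for $i$ and $1$ for $k=i+1$. By assumption, star digits lie in $[2,p-3]$ and high digits lie in $[3,p-2]$.

Let $v$ be the vector of the first row. In the second row, $\chi_1'$ is now upper and $\chi:=\chi_2'$ is lower. Put $\psi'=\chi^s$ and $b'=s_0(\psi')$. Both $\chi$ and $\psi'$ have a star at $1$. By Lemma 3.1, none of $\chi\alpha^{\pm p}$, $\psi'\alpha^{\pm p}$ lies in $D_1$.

**Step 1: the vector $v'$.** The vector $e_{\psi'}$ generates a quotient of $\mathrm{Ind}\,\psi'/U_1(\psi')$. By (2) in this model, $Y_0X_1e_{\psi'}=0$ and $Y_1X_1e_{\psi'}\doteq e_{\psi'}$. The same holds for $\chi$.

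So a suitable multiple $u$ of $\Pi X_1e_{\psi'}$ is $K_1^\Pi$-fixed of character $\chi\alpha^p$, with $Z_0u=0$ and $Z_1u=e_\chi$. Since $\chi\alpha^p\notin D_1$, these properties determine $u$ in $\Omega$ and force $u\in\Omega_{\sigma(\chi)}$.

Proposition 2.3 applies to $u$ with $j=1$, $k=0$, $b=1$ and $N=|\chi|_0+2p<q-1$, because $\chi$ is not high at $0$. Here $\varphi_{0,0}$ generates $P^*$. Let $v'$ be the image of $\varphi_{p,0}$. It is independent of the realization and belongs to every realization.

By (c) of §2.2, there are $y_1\in\mathbb FX_1e_\chi$ and $y_2\in\mathbb Fe_\chi$ such that
$$(1+pM)v'-v'=\bar M_{21}^p\,y_1+(\bar M_{22}-\bar M_{11})^p\,y_2.\tag{5}$$
By characters and (2), $Y_1v'\in\mathbb Fu$. For $1\le t\le b'$, the vector $Y_0^tv'$ is a non-zero multiple of the image of $\varphi_{p-t,0}$. It is $K_1$-fixed, because $X_0^{p-t}e_\chi=0$ by Lemma 2.1(i).

For $t=b'$ this vector is also $K_1^\Pi$-fixed by Lemma 2.2, hence $I_1$-fixed. It is non-zero, since $X_0^{b'}$ sends it to a non-zero multiple of $Z_1u$. Therefore $Y_0^{b'}v'\doteq e_{\chi_1'}$.

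**Step 2: the components of $\xi'=\Pi v'$.** The vectors $\Pi e_\chi$, $\Pi u$ and $\Pi X_1e_\chi$ lie in $\Omega_{\delta_2}$. For the last one, the other components are $I_1$-fixed of character $\psi'\alpha^p$, so they vanish.

Thus, for $\omega\ne\delta_2$, the vector $\xi'_\omega$ is $K_1^\Pi$-fixed and killed by $Z_1$. Also
$$Z_0^{b'}\xi'\doteq r(\chi_1')e_{\chi_1'^s}.$$
By Lemma 4.1, $\xi'_\omega$ is short for $\omega\ne\delta_1,\delta_2$, and $Z_0\xi'_{\delta_2}=0$.

Put $z=\xi'_{\delta_2}$. Conjugating by $\Pi$ and using (5), we obtain
$$(1+pM)z-z=\bar M_{21}^p\,z_1+(\bar M_{22}-\bar M_{11})^p\,z_2,\qquad z_1\in\mathbb FX_1e_{\psi'},\quad z_2\in\mathbb Fe_{\psi'}.\tag{6}$$

Moreover, $z/r(\chi)$ is independent of the realization modulo $\mathbb Fe_{\psi'}$. To see this, take the difference of the maps $x\mapsto(\Pi x)_{\delta_2}/r(\chi)$ for two realizations. It kills $e_\chi$ and the $Y_0^tv'$ with $t\ge1$. It sends $u$ and $X_1e_\chi$ to $I_1$-fixed vectors of characters $\psi'\alpha^{\mp p}$, hence to zero. So it sends $v'$ to an $I_1$-fixed vector.

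**Step 3: the $\delta_1$-components.** The characters $\chi_2^s$ and $\psi'$ form a link at $1$. Hence one of $\psi,\psi'$ is high at $0$, and the other has a star there. Call them $\psi_+$ and $\psi_-$ respectively. Let $\xi_\pm$ be the corresponding vectors among $\xi/r(\chi_1)$ and $\xi'/r(\chi_1')$.

If $\psi_+$ has digits $(s_0,s_1)$, then $\psi_-=\psi_+\alpha^{-s_1p}$ has digits $(s_0-1,p-s_1)$. We have
$$Z_0^{s_0}\xi_+\doteq e_{\lambda_+},\qquad Z_0^{s_0-1}\xi_-\doteq e_{\lambda_-},$$
where $\{\lambda_+,\lambda_-\}=\{\chi_1^s,\chi_1'^s\}$. The digits of $\lambda_+$ are $(p-s_0,s_1-1)$, and those of $\lambda_-$ are $(p+1-s_0,p-1-s_1)$. So $\lambda_+$ is the lower member of this link at $1$.

Apply Proposition 2.3 to $(\xi_+)_{\delta_1}$, with $k=1$, $j\equiv0$, $b=s_0$ and
$$N=s_1+ps_0+q-1 .$$
By Lemma 3.1, only $t=0,1,s_0$ need checking. For $t=0,1$ we have $N-2tp\ge q$. For $t=s_0$ we have $N-2tp=|\lambda_+|_1$, and $\lambda_+$ is not high at $1$.

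By Lemma 2.2, $X_1^{s_1}\varphi_{0,0}=\varphi+\varphi'$, where $\varphi$ is $K_1^\Pi$-fixed and $\varphi'$ involves only indices at least $N-ps_0$. Then $X_0^{p-1}\varphi'=0$, because $s_0\le p-2$. Also $Z_0^{s_0-1}\varphi'=0$. Indeed, its terms would have index at least $N-p$ and $t\ge s_0-1\ge2$, whereas an index is at most $N-tp$.

Let $u_+\in\Omega_{\delta_1}$ be the image of $\varphi$. It is $K_1^\Pi$-fixed and killed by $Z_1$. The vectors $u_+$ and $X_1^{s_1}(\xi_+)_{\delta_1}$ have the same image under $X_0^{p-1}$, and the same image under $Z_0^{s_0-1}$.

We now argue as for (4). We have $X_1^{s_1}e_{\lambda_+}=0$ and $X_1^{p-s_1}e_{\lambda_-}\doteq e_{\lambda_+}$. Hence $Z_0^{s_0-1}u_+\doteq e_{\lambda_-}$. By Lemma 4.1, $u_+-c(\xi_-)_{\delta_1}$ is therefore $I_1$-fixed for a non-zero constant $c$.

Put $\theta_+=X_0^{p-1}X_1^{s_1}$ and $\theta_-=cX_0^{p-1}$. Let $\theta$ be the one of these attached to $\psi$, and $\theta'$ the other. Then $d=\pm(\theta_+\xi_+-\theta_-\xi_-)$, and we have just shown that $d_{\delta_1}$ is $K_1$-fixed.

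**Step 4: the other components.** By Lemma 2.1, $\theta_+1_{\psi_+}$ lies in $U_0(\psi_+)\cap U_1(\psi_+)$, and $\theta_-1_{\psi_-}$ lies in $U_1(\psi_-)$. So Lemma 4.2 applies to every remaining component except $\theta'z$.

Write $\theta'=\sum_x\theta'_xn^-(x)$, and put $\theta'_{(l)}=\sum_x\theta'_x\bar x^{lp}n^-(x)$ for $l=0,1,2$. The vector $\theta'_{(l)}1_{\psi'}$ has character $\psi'\alpha^{-mp}$ with
$$q-1>m\ge p(p-1)-2>|\psi'|_1 .$$
Hence $\theta'_{(l)}e_{\psi'}=0$, and so $\theta'_{(l)}X_1e_{\psi'}=0$.

The entries of $n^-(-x)Mn^-(x)$ are polynomials of degree at most $2$ in $x$. By (6), $\theta'z$ is therefore $K_1$-fixed. This proves that $d$ is $K_1$-fixed.

Since $\theta'e_{\psi'}=0$, the vector $y'=\theta'z/r(\chi_2')$ is independent of the realization. So is $y=\theta\xi_{\delta_2}/r(\chi_2)$, by Lemma 4.4.

If $\psi=\psi_-$, then $\theta\doteq\theta_{A(\psi)}$. If $\psi=\psi_+$, then $\sigma(\psi)$ is the socle of $\mathrm{Ind}\,\psi$ and $\theta1_\psi\ne0$. In both cases Lemma 4.3 gives $y\notin D_0$. ∎

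### 4.4. Proof of Theorem 1.1

The $K$-automorphisms of $D_0$ are given by one scalar on each $D_{0,\sigma}$. Thus two diagrams are isomorphic exactly when $r'/r$ has the form $\chi\mapsto\beta(\sigma(\chi^s))/\beta(\sigma(\chi))$.

Consider the graph with vertex set $\mathcal D(\rho)$ and one edge for each pair $\{\chi,\chi^s\}$. It has $2^f$ vertices. It has $(3^f+\kappa)/2$ edges, as one sees from the transfer matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ for $\varepsilon$. By Proposition 3.3 it has one component if $\rho$ is irreducible, and $f+1$ components otherwise. This gives the stated dimensions.

Suppose that $D(\rho,r)$ is full, and let $\pi$ be a realization with $\pi^{K_1}=D_0$. For each square, the vector $d$ of Proposition 4.5 lies in $D_0$. Hence so does $d_{\delta_2}$. Since $y\notin D_0$, this determines the cross-ratio
$$\frac{r(\chi_1)\,r(\chi_2')}{r(\chi_2)\,r(\chi_1')}$$
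independently of $r$.

So if $r$ and $r'$ are both full, $\nu=r'/r$ satisfies the hypotheses of Proposition 3.3, and $\nu(h,g)=\beta(g)/\beta(h)$. For irreducible $\rho$, paths correspond bijectively to Diamond weights. This proves (i).

For reducible $\rho$, let $\chi_\ell=\chi(a,(+,\dots,+))$, where $a$ is any fixed sequence of the $\ell$-th summand. Suppose that $\nu(\chi_\ell)=1$ for all $\ell$. The summands $\ell=0,f$ contain only $\chi_\ell$ and $\chi_\ell^s$, so there is nothing to prove for them.

For $0<\ell<f$, the function $\nu$ is invariant under translation. By connectedness, $\beta(h-1)/\beta(h)$ is constant, and its value is $\nu(\chi_\ell)=1$. So $\beta$ depends only on the Diamond weight, which proves (ii). ∎

### 4.5. Proof of Theorem 1.2

Let $f\ge3$. By [BP, §9], the $K$-action on $\Omega$ extends to a $G$-action that makes $\Omega$ a realization, with $p$ acting trivially. For reducible $\rho$, we apply this to each summand, so that $\Omega=\bigoplus\Omega_\ell$ as a $G$-representation.

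**Lemma 4.6.** *Let $v\in D_{0,\sigma}$ be the vector of a link at $i$, and let $v_0=Y_i^tv$ with $t<b$. Let $h\in\Omega^{I_1}$ have the character of $\Pi v_0$, and let $\lambda\in\mathbb F$. There is a $G$-action on $\Omega$, with the same $K$-action, in which $\Pi$ acts by an operator $\Pi_\lambda$ such that*
$$\Pi_\lambda v_0=\Pi v_0+\lambda h,$$
*and $\Pi_\lambda=\Pi$ on $\Omega^{I_1}$ and on $D_{0,\sigma'}$ for every $\sigma'\ne\sigma$.*

*Proof.* We follow [Hu, §4.1]. Let $\Sigma\subset\Omega_\sigma$ be the sum of $\Omega_\sigma^{I_1}$, the radical of $\langle Iv_0\rangle$, and the projection of $\Pi D_0$. The operator $Y_i^{b-t}$ kills $\Sigma$ but not $v_0$, so $v_0\notin\Sigma$.

By injectivity, there is an $I$-endomorphism $\phi$ of $\Omega$ that kills $\Sigma$ and the other summands, and sends $v_0$ to $\Pi h$. It kills $\Omega^{I_1}$, so it is locally nilpotent. Put
$$\Pi_\lambda=(1+\lambda\phi)^{-1}\,\Pi\,(1+\lambda\phi).$$
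This operator has the stated properties. It defines a $G$-action because $G$ is the amalgam of $KF^\times$ and the normalizer of $I$. ∎

Let $\pi_\lambda\in S(\rho,r)$ be the representation generated by $D_0$ for this action.

*Proof of (ii).* Choose $\chi_2$ high at $i+1$ and low at $i$. Take it with a single star, at $i-1$, if $\rho$ is irreducible. Take it with no star and high at $i-1$ otherwise. This gives a square with $k=i-1$.

The character $\psi'$ has a star at $i$. So we can choose a Diamond constituent $\omega\ne\sigma(\psi')$ of $\mathrm{Ind}\,\psi'$, and a non-zero $h\in\Omega_\omega^{I_1}$ of character $\psi'$.

Apply Lemma 4.6 with $v_0=v'$. The vector $\Pi v$ is unchanged, so $d$ changes by a non-zero multiple of $\lambda\theta_0h$. By Lemma 2.1(iii), $\sigma(\psi')$ occurs in $\langle K\theta_0h\rangle\subset\Omega_\omega$. Hence $\theta_0h\notin D_0$. For all but at most one $\lambda$, we thus have $d\in\pi_\lambda^{K_1}\smallsetminus D_0$. ∎

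*An invariant of realizations.* Put $k=i-1$, and choose a link at $i$ as follows.

- If $\rho$ is irreducible, take $\chi_2$ low at $i$, with its only star at $k$. Put $v_0=Y_iv$.
- If $\rho$ is reducible, take $\chi_2$ with stars exactly at $k$ and $i$. Put $v_0=v$.

In any realization, $\xi_0=\Pi v_0$ has a character $\psi_0\in D_1$ with a star at $k$. By Lemma 4.1, its components outside $\delta_1,\delta_2$ are $I_1$-fixed. Put $A=A^+(\psi_0)$ and $\omega_0=\tau_A$.

As in §4.2, Proposition 2.3 applies with $N=|\psi_0|_k$ to $(\xi_0)_{\delta_1}$, taking $j=i$. It also applies to $(\xi_0)_{\delta_2}$, taking $j=i+1$ and $b=1$; this component is zero in the irreducible case. Since $k-1\in A$, the operator $\theta_A$ raises indices by more than $N$. So it kills both components.

The only Diamond constituent of $U(\tau_A)$ is $\omega_0$. Hence $\theta_A$ also kills all the other components except $(\xi_0)_{\omega_0}$.

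Let $h$ span the $\psi_0$-eigenspace of $\Omega_{\omega_0}^{I_1}$. Then $\theta_Ah$ is a non-zero vector of $\omega_0$, and $\theta_A\Pi v_0=\beta\,\theta_Ah$ for some scalar $\beta$. Applying Lemma 4.6 to $v_0$ and $h$, we obtain
$$\theta_A\Pi_\lambda v_0=(\beta+\lambda)\,\theta_Ah.\tag{7}$$

*Proof of (i).* The space $\mathrm{Hom}_K(D_{0,\sigma},\Omega)$ is one-dimensional. So an isomorphism $\pi_\lambda\to\pi_\mu$ acts by a scalar on each $D_{0,\sigma}$. These scalars are all equal, because the isomorphism commutes with $\Pi$ and the graph of §4.4 is connected. Now (7) gives $\lambda=\mu$. ∎

*Proof of (iii).* Suppose that $v$ belongs to the summand $\ell$. By (D2) and (D3), $\omega_0$ belongs to a summand $\ell'=\ell\pm1$. Since $\Pi v\in\Omega_\ell$, we have $\beta=0$.

In Lemma 4.6, choose $\phi$ with values in $\Omega_{\ell'}$, and take $\lambda\ne0$. Then $\Omega_{\ell'}$ remains $G$-stable. By (7), the subrepresentation generated by $v$ contains $\omega_0$.

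Suppose that $\pi_\lambda=\pi'\oplus\pi''$, where the $K$-socle of $\pi'$ is that of $\Omega_{\ell'}$. The projection of $D_{0,\sigma(\chi_2)}$ to $\pi'$ is zero, since no constituent of the former lies in the socle of the latter. Hence $v\in\pi''$, and so $\omega_0\subset\pi''$, a contradiction.

Thus $\pi_\lambda$ does not decompose as the diagram does. It is not semisimple either, since $\pi_\lambda\cap\Omega_{\ell'}$ has no complement. ∎

## References

[BS] M. Bardoe, P. Sin, *The permutation modules for $\mathrm{GL}(n+1,\mathbb F_q)$ acting on $\mathbb P^n(\mathbb F_q)$ and $\mathbb F_q^{n+1}$*, J. London Math. Soc. 61 (2000).

[Br] C. Breuil, *Sur un problème de compatibilité local-global modulo $p$ pour $\mathrm{GL}_2$*, J. reine angew. Math. 692 (2014).

[BHHMS] C. Breuil, F. Herzig, Y. Hu, S. Morra, B. Schraen, *Conjectures and results on modular representations of $\mathrm{GL}_n(K)$ for a $p$-adic field $K$*, arXiv:2102.06188.

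[BP] C. Breuil, V. Paškūnas, *Towards a modulo $p$ Langlands correspondence for $\mathrm{GL}_2$*, Mem. Amer. Math. Soc. 216 (2012).

[DL] A. Dotto, D. Le, *Diagrams in the mod $p$ cohomology of Shimura curves*, arXiv:1909.12219.

[EGS] M. Emerton, T. Gee, D. Savitt, *Lattices in the cohomology of Shimura curves*, arXiv:1305.1594.

[Hu] Y. Hu, *Sur quelques représentations supersingulières de $\mathrm{GL}_2(\mathbb Q_{p^f})$*, arXiv:0909.0527.

[HW] Y. Hu, H. Wang, *Multiplicity one for the mod $p$ cohomology of Shimura curves: the tame case*, arXiv:1608.07992.

[LMS] D. Le, S. Morra, B. Schraen, *Multiplicity one at full congruence level*, arXiv:1608.07987.

[Sc] B. Schraen, *Sur la présentation des représentations supersingulières de $\mathrm{GL}_2(F)$*, arXiv:1201.4255.

[Wa] Y. Wang, *Diamond diagrams and multivariable $(\varphi,\mathcal O_K^\times)$-modules*, arXiv:2504.09270.

[Wu] Z. Wu, *A note on presentations of supersingular representations of $\mathrm{GL}_2(F)$*, arXiv:1911.12030.
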